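# How Much Non-Determinism Does Higher-Order Implicit Complexity Need?

Claude

*Autonomous unpublished manuscript*

### Exact Trade-offs for Cons-free Programs

**Abstract.** Kop and Simonsen proved that non-deterministic choice raises the power of cons-free programs of data order 1 from $\mathsf{EXP}$ to $\mathsf{ELEMENTARY}$. We sharpen this theorem to an exact trade-off between expressivity and the *number of choices* made, with deterministic steps free of charge. For $j\ge1$, programs making $j$-fold exponentially many choices characterise $\mathsf{NEXP}^j\mathsf{TIME}$. At a fixed arrow depth $D\ge2$ this holds for $j<D$; the class is $\mathsf{EXP}^{D-1}\mathsf{SPACE}$ for $j=D$, and $\mathsf{EXP}^D\mathsf{TIME}$ for $j>D$.

We also settle the cases of restricted recursion which they left open. Tail recursion suffices for all of $\mathsf{ELEMENTARY}$ at data order 1. Primitive recursion at data order $K\ge1$ characterises $\mathsf{NEXP}^K\mathsf{TIME}$.

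## 1 Introduction

Implicit complexity describes complexity classes through restricted programming languages. A particularly simple restriction is to forbid the construction of data. Jones [8] showed that deterministic *cons-free* programs of data order $K$ accept exactly the sets in $\mathsf{EXP}^K\mathsf{TIME}$.

At data order 0, a choice operator changes nothing [2]. The main theorem of Kop and Simonsen [12] is that at data order 1 it yields all of $\mathsf{ELEMENTARY}$, and that higher orders add nothing more. They also show that arrow depth $D$ corresponds to $\mathsf{EXP}^D\mathsf{TIME}$.

Their simulation of a Turing Machine uses general recursion, has infinite runs, and makes exponentially many choices in the running time of the machine. It therefore does not tell us how much non-determinism, or how much recursion, the jump requires. They leave open the effect of tail and primitive recursion, and name a characterisation of $\mathsf{NEXP}^K\mathsf{TIME}$ as their primary goal. This paper addresses these questions.

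### 1.1 Overview and contributions

Write $E_j$ for a $j$-fold exponential of a polynomial. Figure 1 summarises the results.

| data order 1 | $E_0$ choices | $E_j$ choices, $1\le j<D$ | $E_D$ choices | $E_j$ choices, $j>D$ |
|---|---|---|---|---|
| **arrow depth $D\ge2$** | $\mathsf{EXP}$ | $\mathsf{NEXP}^j\mathsf{TIME}$ | $\mathsf{EXP}^{D-1}\mathsf{SPACE}$ | $\mathsf{EXP}^D\mathsf{TIME}$ |
| **any depth ($D=\infty$)** | $\mathsf{EXP}$ | $\mathsf{NEXP}^j\mathsf{TIME}$ | – | – |

| no bound on choices | data order 1 | data order 2 | data order $K\ge1$ |
|---|---|---|---|
| **general recursion** [12] | $\mathsf{ELEMENTARY}$ | $\mathsf{ELEMENTARY}$ | $\mathsf{ELEMENTARY}$ |
| **tail recursion** | $\mathsf{ELEMENTARY}$ | $\mathsf{ELEMENTARY}$ | $\mathsf{ELEMENTARY}$ |
| **primitive recursion** | $\mathsf{NEXP}$ | $\mathsf{NEXP}^2\mathsf{TIME}$ | $\mathsf{NEXP}^K\mathsf{TIME}$ |

*Fig. 1. Classes characterised by non-deterministic cons-free programs.*

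Our main contribution is the first table (Theorems 1 and 2). At data order 1, Jones' theorem and that of Kop and Simonsen are the two ends of one scale. In between, choices and non-deterministic machine steps are polynomially equivalent. The second table (Theorems 3 and 4) uses only syntactic restrictions.

The trade-off is exact at data order 1, where the jump occurs. At higher orders we obtain bounds that match only for polynomially many choices (Proposition 1).

### 1.2 Overview of the ideas in the paper

For the lower bounds we take from [12] the representation of a bit string by a function which returns the positions of its bits. We store whole machine configurations in this way, which makes the overhead polynomial.

The main work is the upper bound. An evaluation with $g$ choices can be far longer than $g$. Moreover, its deterministic parts can move closures around, and a table of the later behaviour of one closure can need about $g$ bits. Tabulating all such behaviours would take time exponential in $g$.

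We instead label each call with the choices made during it. A labelled call has a unique result, so the properties of that result can be verified *one at a time*. For most calls, each property involves only a constant number of labels, and is thus no harder to verify than in a deterministic program. We then show that the remaining calls are few enough to be listed.

For primitive recursion, we gain one exponential by squaring a relation held in a single closure, as in Savitch's theorem [16].

### 1.3 Related work

The deterministic hierarchies are due to Goerdt [6] and Jones [8]. There, primitive recursion at data orders $1,2,3$ gives $\mathsf P$, $\mathsf{PSPACE}$ and $\mathsf{EXP}$. First-order cons-free programs with bounded running time are studied in [9]. Kop [11] proposed a characterisation of $\mathsf{NEXP}^K\mathsf{TIME}$ by terminating programs with "immutable functions", as work in progress without complete proofs. Kristiansen and Mender [13] study a non-deterministic successor-free version of Gödel's T.

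Tsukada and Kobayashi [17] showed that depth, rather than order, governs the complexity of reachability for call-by-value programs. The profiles of Section 4.5 are a form of their intersection types, and of the extensional values of [12]. Our space-efficient evaluation follows the idea of Ruzzo's tree-size bounded alternation [15]. Lemma 6 is similar in spirit to pumping lemmas for collapsible pushdown graphs [10].

A related line of work bounds the *output length* of a higher-order grammar, leaving its choices unbounded. Membership is then in $\mathsf{NP}$ for safe grammars [7], but Uezato [18] has recently shown that it can be much harder for unsafe ones.

## 2 Cons-free programs, choices and complexity

### 2.1 The language

We use the language of [12]. A program is a finite list of simply typed clauses $\mathtt f\ \ell_1\cdots\ell_k=s$, where $k$ is the arity of $\mathtt f$. Patterns $\ell_i$ are built from variables, pairs and constructors. Expressions may also use defined symbols, application, `if` and $\mathtt{choose}\ s_1\cdots s_m$. A value is a data term, a pair of values, or a *closure* $\mathtt f\ v_1\cdots v_i$ with $i<k$. Constructors take only data as arguments.

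Execution is call-by-value, from left to right. A call uses the first matching clause, and is stuck if there is none. A `choose` continues with one of its arguments; such a step is a *choice*. A *run* may be infinite or get stuck. An *evaluation* is a run that returns a value.

All our programs are *cons-free*: a constructor expression in a right-hand side is ground data or occurs in the left-hand side. Hence every data term in a run occurs in the input or the program [12, Lemma 2].

Sorts have order and depth 0, products take the maximum, and
$$\mathit{ord}(\sigma\Rightarrow\tau)=\max(\mathit{ord}(\sigma)+1,\mathit{ord}(\tau)),\qquad \mathit{depth}(\sigma\Rightarrow\tau)=1+\max(\mathit{depth}(\sigma),\mathit{depth}(\tau)).$$
A program has *data order $K$* if its variables, the arguments of its symbols, and the sub-expressions of its right-hand sides all have types of order at most $K$. The head of an application does not count as a sub-expression. *Arrow depth $D$* is defined likewise.

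In [12] only variables are constrained, and programs are then brought into the present form (Lemma 1 there). That transformation adds arguments to clauses, moves applications into branches and deletes unusable code, so it preserves the number of choices.

**Definition 1.** A program is *tail-recursive* if its symbols can be ranked so that clauses for $\mathtt f$ mention only symbols of lower rank, except for fully applied symbols of the same rank in tail position. The tail positions are the right-hand side, and the branches of an `if` or `choose` in tail position.

It is *primitive recursive* if its symbols can be ordered so that each is defined either by clauses mentioning only earlier symbols, or from earlier symbols `base` and `step` by
$$\mathtt f\ []\ \vec y=\mathtt{base}\ \vec y,\qquad \mathtt f\ (x{::}xs)\ \vec y=\mathtt{step}\ x\ xs\ \vec y\ (\mathtt f\ xs\ \vec y).$$

### 2.2 Decision problems and choices

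An input is a boolean list $cs$ of length $n\ge1$. It is accepted if some evaluation of the main function on $cs$ returns `true`.

**Definition 2.** A program accepts $X$ *with $g$ choices* if it accepts exactly $X$, and each member of $X$ of length $n$ has an accepting evaluation with at most $g(n)$ choices.

The programs of Section 3 respect their bound on all runs, so the stricter convention gives the same characterisations.

We write $E_j$ for any function bounded by $\exp_2^j(q(n))$ for a polynomial $q$. Thus $E_j^{O(1)}=E_j$ and $2^{E_j}=E_{j+1}$. The classes $\mathsf{EXP}^j\mathsf{TIME}$, $\mathsf{NEXP}^j\mathsf{TIME}$ and $\mathsf{EXP}^j\mathsf{SPACE}$ use bounds $E_j$. We need two facts from [8, 12].

- **(F1)** The result of a deterministic program of data order $K$, on inputs of total size $N$, can be found in time $\exp_2^K(N^{O(1)})$. Every set in $\mathsf{EXP}$ is accepted by a deterministic program of data order 1 and arrow depth 1.
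- **(F2)** Every program accepts a set in $\mathsf{ELEMENTARY}$. If the program has arrow depth $D$, this set is in $\mathsf{EXP}^D\mathsf{TIME}$.

## 3 Simulating TMs using few choices

We describe programs as non-recursive procedures with assignments and while loops, passing $cs$ implicitly. An assignment becomes an auxiliary symbol. A loop on a tuple $y$ of variables becomes

```
loop y = if test y then loop (body y) else y
```

This gives a tail-recursive program, without raising order or depth. Assertions use the single clause `check true x = x`, with a copy for each type.

Fix $b\ge2$ and put
$$P_0=(n+1)^b-1,\quad P_{k+1}=2^{P_k}-1,\qquad \alpha_0=\mathtt{list}^b,\quad \alpha_{k+1}=\alpha_k\times(\mathtt{bool}\Rightarrow\alpha_k).$$
The type $\alpha_k$ has order at most 1 and depth $k$. By induction, $P_k-1\ge\exp_2^k(P_0-1)$. So $P_k$ is an $E_k$ bound, and exceeds any given $E_k$ bound if $b$ is large enough.

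**Lemma 1.** *The numbers $0,\dots,P_k$ can be represented in $\alpha_k$, with procedures `zero`, `succ` and `eq`, where `succ` is stuck on $P_k$. Bit strings of length at most $P_k$ can be represented in $\alpha_{k+1}$, with procedures `empty`, `append` and `read`. The loops in these procedures have at most $P_{\max(k-1,0)}$ rounds.*

*On values built by these procedures, all runs are finite and make polynomially many choices in the numbers or lengths involved. Each operation within range has exactly one evaluation.*

*Proof.* In $\alpha_0$, a number has $b$ digits in base $n+1$, each given by the length of a suffix of $cs$. Digits are compared and incremented by deterministic loops over $cs$.

Given numbers in $\alpha_k$, a pair $(m,F)$ represents the string $s_0\cdots s_{l-1}$ if $m$ represents $l$ and, for each boolean $c$, the results of $F\ c$ represent exactly the positions $i<l$ with $s_i=c$. With `same` for equality of booleans, define:

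```
none z c       = check false z
add d i F c    = choose (check (same c d) i) (F c)

empty          = (zero, none zero)
append (m,F) d = (succ m, add d m F)
read (m,F) i   :  c := choose true false;  check (eq i (F c)) c
```

These operations are correct on all representations. On a string of length $l$ built by `append`, `read` makes at most $l+1$ choices and one comparison. It succeeds only by selecting bit $s_i$ and position $i$.

A number in $\alpha_{k+1}$ is the string of its binary digits, least significant first, without trailing zeros. Then `zero` is `empty`; `eq` compares the lengths and then the bits; and `succ` copies the bits to a new string while propagating a carry. On strings of length $l$, each uses $O(l+1)$ string operations and operations in $\alpha_k$. The claims follow by induction on $k$. ∎

**Lemma 2.** *Let $D\ge1$. Let $M$ be a non-deterministic TM that uses space $E_{D-1}$ and halts on all paths within $T(n)$ steps. Then the set accepted by $M$ is accepted by a tail-recursive program of data order 1 and arrow depth $D$, all of whose runs are finite and make $(T+n)^{O(1)}$ choices. If $M$ is deterministic, the program has exactly one evaluation on each input.*

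*Proof.* Assume that $M$ has one tape. Encode a configuration with a fixed number of bits per cell, recording the state in the scanned cell. The encoding has length $O(T+n)$, and length at most $P_{D-1}$ for suitable $b$. It is therefore a string in $\alpha_D$.

A loop over $cs$ builds the initial configuration. To simulate a step, scan the string to find the head, choose an applicable transition, and copy the string with the required local change. By Lemma 1 this costs $(T+n)^{O(1)}$ choices. Repeat until $M$ halts, and return its verdict. ∎

**Lemma 3.** *For $D\ge1$, every set in $\mathsf{EXP}^D\mathsf{TIME}$ is accepted with $E_{D+1}$ choices by a program of data order 1 and arrow depth $D$.*

*Proof.* The set is accepted by an alternating TM in space $E_{D-1}$ [3]. We may assume binary branching and, after adding a clock, that all paths halt within $E_D$ steps. Represent configurations as in Lemma 2, and evaluate the whole computation tree recursively. It has $E_{D+1}$ nodes, each costing $E_{D-1}$ choices. ∎

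## 4 Simulating programs of data order 1 using an algorithm

Fix a program of data order 1, with a main function of arity 1, and an input of length $n$. Constants and polynomials may depend on the program.

### 4.1 Calls and rules

We first arrange that defined symbols serve only to create closures awaiting one argument. Let $\mathtt f$ have arity $k$.

- Let $\mathtt f^k$ have the clauses of $\mathtt f$, with an extra boolean argument that is ignored. Replace each full application $\mathtt f\ s_1\cdots s_k$ by $\mathtt f^k\ s_1\cdots s_k\ \mathtt{true}$.
- Replace each remaining maximal application $\mathtt f\ s_1\cdots s_i$ by $\mathtt f^i\ s_1\cdots s_i$. Add the clause $\mathtt f^i\ x_1\cdots x_{i+1}=\mathtt f\ x_1\cdots x_{i+1}$, and treat its right-hand side in the same way.

Results and choices are unchanged. From now on, a *call* is the application of a closure to one value. This value has order 0, because the program has data order 1. Closures formed with $\mathtt f^k$ are *temporary*: they are called once and never stored. If the original program has arrow depth $D$, all other closures have types of depth at most $D$.

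Every value is a nested tuple of data and closures. We write a closure as $G(v_1,\dots,v_m)$. Its *head* $G$ consists of the symbol and the data among its arguments, and its *components* $v_i$ are the closures among them. There are polynomially many heads. A run starts by calling a closure $G_0()$, which holds the input, on `true`.

For the analysis only, we give `choose` an extra outcome $0$, which *aborts*: all pending calls end with the result $\bot$ and return no closures. The *letter* of a finished call is $a=(d,u,b)$. Here $d$ is the argument, $b$ is the data part of the result (or $\bot$), and the *word* $u$ lists the outcomes of all choices made during the call. Execution is deterministic once the outcomes are fixed, so:

> **(U)** A closure has at most one call with a given letter.

Patterns and conditionals inspect only data. Consequently, once we fix the choices of a clause body and the letters of the calls it makes, the body becomes a *rule*
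$$G(\vec x)\cdot a\ \to\ I_1;\dots;I_l;\ \mathtt{return}\ \vec r .$$
Variables stand for closures and are assigned once, and $l$ is bounded by a constant. Each instruction is a creation $y:=H(\vec z)$ or a call $\vec y:=z\cdot a'$. The word of $a$ is the concatenation of the body's own choices and the words of its calls.

Rules are recognisable in polynomial time. Every finished call follows a rule. Conversely, if the instructions of a rule can be carried out on $\vec v$, then $G(\vec v)$ has a call with letter $a$ which returns the values of $\vec r$.

An *execution* is a finite sequence of finished calls, together with all calls nested in them. Closures created at different moments count as different objects.

**Definition 3.** The *parent* of a call is the call whose body created its closure. The words *child*, *ancestor* and *descendant* always refer to this relation, and not to nesting. In an evaluation of the program it defines the *creator tree*.

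A call is *plain* if each call made directly by its body has the empty word $\varepsilon$ or the same word as itself. A call is *simple* if it and all its descendants are plain, and *special* otherwise.

An evaluation with $g$ choices has at most $g$ calls that are not plain. To see this, associate with each call the set of choice steps made during it. For a non-plain call this set has at least two elements, and properly contains the set of every call nested in it. So the non-plain calls give distinct sets of size at least two, any two of them nested or disjoint. There are at most $g$ such sets.

### 4.2 Observations

An *observation* has the form $o::=a\mid a\,k\,o'$. We write $v\models a$ if $v$ has a call with letter $a$. We write $v\models a\,k\,o'$ if, moreover, the $k$-th closure returned by that call satisfies $o'$. A set of observations is satisfied if all its members are.

We use only well-typed observations. Results have smaller arrow depth than the closure called, so an observation has at most $R$ letters, for a constant $R\ge1$.

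A *statement* is a triple $(G,\vec S,o)$, where each $S_i$ is a finite set of observations. It is meant to say that $G(\vec v)\models o$ whenever $v_i\models S_i$ for all $i$.

**Definition 4.** The statement $(G,\vec S,o)$ *follows from* a set $\mathcal X$ of statements if there are a rule for $G$ and the first letter $a$ of $o$, and finite sets $\Gamma(y)$ of observations for its variables, such that:

1. $\Gamma(x_i)=S_i$ for all $i$;
2. for each call $\vec y:=z\cdot a'$, the set $\Gamma(z)$ contains $a'$, and contains $a'\,k\,o'$ for all $k$ and all $o'\in\Gamma(y_k)$;
3. for each creation $y:=H(\vec z)$ and each $o'\in\Gamma(y)$, there is $(H,\vec S',o')\in\mathcal X$ with $S'_i\subseteq\Gamma(z_i)$ for all $i$;
4. if $o=a\,k\,o'$, then $o'\in\Gamma(r_k)$.

A *proof* is a finite tree of statements, each following from those immediately below it. Its height is the largest number of nodes on a branch.

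To control the creator tree, we give closures *levels* in $\mathbb N\cup\{-\infty\}$. A call has the level of its closure, and a call of level $e$ creates closures of level $e+1$. Write $v\models_B o$ if $v\models o$ and all calls in the witnessing execution have level at most $B$.

**Lemma 4 (Soundness).** *Let $(G,\vec S,o)$ have a proof of height $t$. If $v_i\models S_i$ for all $i$, then $G(\vec v)\models o$. If $v_i\models_B S_i$ for all $i$ and $G(\vec v)$ has level at most $B-t$, then $G(\vec v)\models_B o$.*

*Proof.* We prove the second claim by induction on $t$; the first is the case $B=\infty$. Carry out the instructions of the rule in order, maintaining that the value of each variable $y$ satisfies $\Gamma(y)$ under $\models_B$. Initially this holds by (1).

For a call, (2) provides a call with the required letter. By (U), all observations $a'\,k\,o'$ in $\Gamma(z)$ concern this same call. Hence its $k$-th result satisfies all of $\Gamma(y_k)$.

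A created closure has level at most $B-(t-1)$, so (3) and the induction hypothesis apply. Finally, (4) gives $o$. ∎

For the converse, fix an execution. For a call $N$ with letter $a$ and resulting closures $\vec w$, and for a closure $v$, define by recursion on arrow depth
$$O(N)=\{a\}\cup\{a\,k\,o'\mid o'\in O(w_k)\},\qquad O(v)=\bigcup\{O(N)\mid N\text{ is a call of }v\}.$$
Clearly $v\models O(v)$. If $N$ calls $G(\vec v)$ and $o\in O(N)$, put
$$\mathrm{St}(N,o)=(G,\ O(v_1),\dots,O(v_m),\ o).$$

Call a set $A$ of words *small* if $\varepsilon\in A$ and $|A|\le R+1$. An observation, statement or proof is *over $A$* if the words of all letters used in it belong to $A$. Let $\mathrm{St}_A(N,o)$ be $\mathrm{St}(N,o)$ with each $O(v_i)$ restricted to observations over $A$.

There are polynomially many observations over a small set. Hence the number of statements over it is at most
$$h=2^{n^{O(1)}},$$
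where $h$ does not depend on the set or on the lengths of its words.

**Lemma 5 (Completeness).** *Let $o\in O(N)$.*

*(a) $\mathrm{St}(N,o)$ follows from the statements $\mathrm{St}(N',o')$, where $N'$ is a child of $N$ and $o'\in O(N')$.*

*(b) If $N$ is simple, $A$ is small and $o$ is over $A$, then $\mathrm{St}_A(N,o)$ has a proof over $A$ of height at most $h$.*

*Proof.* (a) Take the rule followed by $N$, and let $\Gamma(y)=O(v)$, where $v$ is the value of $y$. Conditions (1), (2) and (4) hold by definition. For (3), every call of a closure created by $N$ is a child of $N$.

(b) The word of $N$ is in $A$ and $N$ is plain, so all letters in its rule are over $A$. Restricting every $\Gamma(y)$ to observations over $A$ therefore preserves (1)–(4), with premises $\mathrm{St}_A(N',o')$ for $o'$ over $A$. The children $N'$ are simple, so induction on the number of descendants gives a proof over $A$. In a smallest such proof, no statement repeats along a branch. ∎

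### 4.3 The shape of the creator tree

Fix an evaluation of the program with $g$ choices.

**Lemma 6.** *The creator tree has depth at most $(g+1)(h+1)$.*

*Proof.* Give $G_0()$ level 0, so that levels are depths in the creator tree. For $0\le t\le g$, let *epoch $t$* be the period in which exactly $t$ choices have been made. We show by induction on $t$ that the calls starting in epoch $t$ have level at most $B=(t+1)(h+1)$.

Let $A=\{\varepsilon,0\}$. Call a closure $v$ *good* if $v\models o$ implies $v\models_B o$ for every $o$ over $A$. There are two ways to obtain good closures.

(i) *A closure $G(\vec v)$ of level at most $B-h$ with good components is good.* Suppose it satisfies $o$, over $A$. In the witnessing execution all words are $\varepsilon$ or $0$, so all calls are simple. Lemma 5(b) gives a proof of height at most $h$ of a statement $(G,\vec S,o)$ over $A$ with $v_i\models S_i$. Goodness gives $v_i\models_B S_i$, and Lemma 4 applies.

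(ii) *The results of a choice-free call of a good closure are good.* Indeed, if the call has letter $a$ and its $k$-th result satisfies $o$, then the closure satisfies $a\,k\,o$.

A call is *old* if it started before epoch $t$. By the induction hypothesis, old calls create closures of level at most $B-h$, and $G_0()$ obeys the same bound. By (i) and structural induction, all closures that exist when the epoch starts are good.

During the epoch, an old call obtains closures by creating them, from choice-free calls, or from the return of another old call. By (i) and (ii), old calls thus hold only good closures throughout the epoch.

Every call starting in the epoch equals, or is nested in, a call $M$ that starts in the epoch and is made by an old call or is the initial call. The closure of $M$ is good. Either $M$ makes no choice, or we can abort it at its first choice. In both cases we obtain a letter over $A$ whose execution includes all calls started within $M$ during the epoch. By goodness, their levels are at most $B$. ∎

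**Lemma 7.** *Every descendant of a simple call $N$ is at distance at most $h$ from $N$.*

*Proof.* We first locate the descendants. A *chain call* is $N$, or a call of a closure previously returned by a chain call. The *region* consists of the chain calls and the calls nested in them. We claim that all descendants of $N$ lie in the region.

Call a closure *internal* if it was created by $N$ or a descendant of $N$. Call it *exposed* if it has been returned by a chain call, or if it is not internal and all its components are exposed. We show by induction on time that calls outside the region hold only exposed closures.

Let $M$ be such a call. Its closure is exposed, since it is $G_0()$ or was held by a caller outside the region. As $M$ is not a chain call, this closure is not internal and has exposed components. So $M$ is not a descendant of $N$, and the closures it creates are exposed. Its argument contains no closures. Each call it makes is a chain call or lies outside the region, and so returns exposed closures. This completes the induction and proves the claim.

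Now let $N'$ be a descendant of $N$. By the claim, there are calls $N=N_1,\dots,N_r$, each calling a closure previously returned by the one before, such that $N'$ equals or is nested in $N_r$. They determine an observation $o\in O(N)$. Its words together with $\varepsilon$ form a small set $A$.

Give the closure of $N$ level 0, and all closures inside it level $-\infty$. Its components then satisfy under $\models_h$ everything they satisfy under $\models$. By Lemmas 5(b) and 4, the execution witnessing $o$ has only levels at most $h$. By (U), that execution is a copy of $N_1,\dots,N_r$. In it, the level of $N'$ is its distance from $N$. ∎

### 4.4 A time bound

**Lemma 8.** *Let $g\ge1$ be time-constructible. A set accepted with $g$ choices by a program of data order 1 is in $\mathrm{NTIME}(g^c\,2^{n^c})$ for some $c$.*

*Proof.* The algorithm guesses a list of statements, each with a rule and sets $\Gamma$ showing that it follows from earlier entries. It accepts if the list contains $(G_0,(),(\mathtt{true},u,\mathtt{true}))$ for some word $u$. Checking takes polynomial time in $n$ and the size of the list. By Lemma 4, only inputs accepted by the program are accepted.

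Conversely, take an accepting evaluation with word $u$ of length at most $g$. The word of every call is one of the at most $(g+1)^2$ factors of $u$. There are only $(g+n)^{O(1)}$ observations over these factors, so every statement and justification that uses only them has size $(g+n)^{O(1)}$. Form the following list.

1. For each small set $A$ of factors, list all statements with a proof over $A$, in order of least height. This gives $(g+1)^{O(1)}h$ entries.
2. For each special call $N$, children before parents, list $\mathrm{St}(N,o)$ for all $o\in O(N)$.

A special call is a non-plain call or an ancestor of one. By Lemma 6 there are at most $g\,((g+1)(h+1)+1)$ of them. So the list has the required size.

Entries of the second kind are justified by Lemma 5(a). A premise for a special child occurs earlier. A premise $\mathrm{St}(N',o')$ for a simple child can be replaced by $\mathrm{St}_A(N',o')$, where $A$ consists of $\varepsilon$ and the words of $o'$. This statement is in the first part by Lemma 5(b), and condition (3) permits its smaller sets. Finally, the statement for the initial call occurs in one of the two parts. ∎

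### 4.5 A space bound

A tree has *dimension at most $s$* if its nodes can be labelled from $\{0,\dots,s\}$ so that no child has a larger label than its parent, and each node has at most one child with the same label.

**Lemma 9.** *Let the program have arrow depth $D\ge1$. If every accepted input has an accepting evaluation whose creator tree has dimension at most $E_{D-1}$, then the accepted set is in $\mathsf{EXP}^{D-1}\mathsf{SPACE}$.*

*Proof.* Discard the aborting rules and erase all words, leaving polynomially many letters. A *profile* is a set of *entries* $(a,\vec T)$, with one profile $T_k$ for each closure returned. A closure *has* a profile if, for each of its entries, some call with letter $a$ returns closures that have the profiles $\vec T$.

By induction on $k\ge1$, a type of depth $k$ has $E_{k-1}$ possible entries. It thus has $E_k$ profiles, each of size $E_{k-1}$. For temporary closures we allow only profiles with one entry. All profiles used then have size $E_{D-1}$.

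A *claim* $(G,\vec T,(a,\vec U))$ asserts that $G(\vec v)$ has the profile $\{(a,\vec U)\}$ whenever each $v_i$ has $T_i$. To verify it, guess a rule for $G$ and $a$, and profiles $\Gamma(y)$ for its variables. Check that $\Gamma(\vec x)=\vec T$ and $\Gamma(\vec r)=\vec U$, and that $(a',\Gamma(\vec y))\in\Gamma(z)$ for each call $\vec y:=z\cdot a'$.

The *premises* are the claims $(H,\Gamma(\vec z),e)$, for each creation $y:=H(\vec z)$ and each $e\in\Gamma(y)$. If there are any, guess one to postpone and verify the others recursively. Then replace the current claim by the postponed one.

A verified claim is true, by induction on the verification: carry out the instructions in order, keeping the value of each $y$ of profile $\Gamma(y)$. We start with the claim that $G_0()$ returns `true`.

Given an accepting evaluation, assign to each closure the profile whose entries come from its calls in that evaluation. This is a recursion on arrow depth. Each call then yields a claim that passes the checks, and distinct premises can be assigned to distinct children of that call.

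Always postpone the child with the same label, if it is among these. A claim for a call with label $s$ then needs at most $s+1$ stack frames, each of size $E_{D-1}$. So non-deterministic space $E_{D-1}$ suffices, and Savitch's theorem [16] completes the proof. ∎

**Lemma 10.** *The creator tree of an evaluation with $g$ choices has dimension at most $h+1+\log_2(g+1)$. For a tail-recursive program, its dimension is bounded by a constant.*

*Proof.* Label a simple call with the largest distance to one of its descendants, or 0 if it has none. By Lemma 7 this is at most $h$. The special calls form a subtree whose leaves are not plain, so it has at most $g$ leaves. Label a special call with $h+1+\lfloor\log_2 l\rfloor$, where $l$ counts these leaves at or below it. Two children cannot both have the label of their parent.

For a tail-recursive program, let $m$ exceed all arities. If $\mathtt f$ has arity $k$, label a call of $\mathtt f^i$ with $m\cdot\mathrm{rank}(\mathtt f)+k-i$. All children have smaller labels, except possibly the call of a temporary closure in tail position. A body makes at most one such call. ∎

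## 5 Characterisations by the number of choices

**Theorem 1.** *Let $g\ge1$ be time-constructible and bounded by some $E_k$. The following are equivalent for a set $X$:*

1. *for some $c$, a cons-free program of data order 1 accepts $X$ with $g^c\,2^{n^c}$ choices;*
2. *for some $c$, $X\in\mathrm{NTIME}(g^c\,2^{n^c})$.*

*In particular, for $j\ge1$, programs of data order 1 with $E_j$ choices characterise $\mathsf{NEXP}^j\mathsf{TIME}$.*

*Proof.* Use Lemma 8 in one direction. In the other, apply Lemma 2 to a clocked machine, with $D$ large enough. Finitely many short inputs can be handled by explicit clauses. ∎

By the non-deterministic time hierarchy theorem, these classes increase strictly with $j$. Their union is $\mathsf{ELEMENTARY}$. Raising the data order does not remove the need for ever more choices:

**Proposition 1.** *For $K\ge1$, a set accepted with $E_j$ choices by a program of data order $K$ is in $\mathsf{EXP}^{K+j}\mathsf{TIME}$.*

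*Proof.* Make all choices binary, and supply their outcomes as a second input list $w$. Apply the state-passing translation: each expression receives the unread suffix of $w$, and returns its value with the suffix that remains. A choice consumes one bit.

A value type $\sigma\Rightarrow\tau$ becomes $\sigma'\times\mathtt{list}\Rightarrow\tau'\times\mathtt{list}$, which has the same order. The new program is deterministic and cons-free, of data order $K$. By (F1), each of the $E_{j+1}$ lists $w$ can be tested in time $E_{K+j}$. ∎

**Theorem 2.** *Let $D\ge2$. Cons-free programs of data order 1 and arrow depth $D$ with $E_j$ choices characterise*
$$\begin{cases}\mathsf{EXP}&\text{if }j=0,\\ \mathsf{NEXP}^j\mathsf{TIME}&\text{if }1\le j<D,\\ \mathsf{EXP}^{D-1}\mathsf{SPACE}&\text{if }j=D,\\ \mathsf{EXP}^{D}\mathsf{TIME}&\text{if }j>D.\end{cases}$$

*Proof.* For $j=0$, use (F1) and Proposition 1. For $1\le j<D$, a machine running in time $E_j$ uses space $E_{D-1}$, so Lemmas 2 and 8 apply.

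For $j=D$, a halting deterministic machine with space $E_{D-1}$ runs in time $E_D$, so Lemma 2 gives one inclusion. For the other, Lemma 10 bounds the dimension by $E_1+E_{D-1}=E_{D-1}$, and Lemma 9 applies.

For $j>D$, use Lemma 3 and (F2). ∎

At arrow depth 1, every budget gives $\mathsf{EXP}$, by (F1) and (F2). The same lemmas also settle tail recursion.

**Theorem 3.** *Tail-recursive cons-free programs of data order 1 and arrow depth $D\ge1$ characterise $\mathsf{EXP}^{D-1}\mathsf{SPACE}$. For every $K\ge1$, tail-recursive cons-free programs of data order $K$ characterise $\mathsf{ELEMENTARY}$. Both statements remain true for programs that have no infinite runs and exactly one evaluation on each input.*

*Proof.* Lemma 2 gives the lower bounds. The upper bounds come from Lemmas 9 and 10, and from (F2). ∎

## 6 Primitive recursion and the $\mathsf{NEXPTIME}$ hierarchy

We now obtain the non-deterministic time classes without an explicit bound on choices. Fix $K\ge1$.

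### 6.1 Simulating TMs using primitive recursion

In this subsection, *definable* means definable by a primitive recursive program of data order $K$. Operations may take extra parameters of order at most 1.

**Lemma 11.** *Let $S$ be a definable operation from $\tau$ to $\tau$, where $\mathit{ord}(\tau)\le1$, and let $q$ be a polynomial. Then the $N$-fold iteration of $S$ is definable for some $N\ge\exp_2^{K-1}(q(n))$.*

*Proof.* We use the standard tower of Church numerals. Put $\tau_0=\tau$ and $\tau_{i+1}=\tau_i\Rightarrow\tau_i$, so that $\mathit{ord}(\tau_i)\le i+1$. Let $S_0$ be the initial value and $S_1=S$. For $2\le i\le K$, define $S_i:\tau_i$ by $S_i\ F\ x=F\ (F\ x)$.

Nesting $r$ recursions over $cs$, we can apply $S_K$ to $S_{K-1}$ exactly $m=(n+1)^r\ge q(n)$ times. The result has type $\tau_{K-1}$, and $S_K$ occurs only as the head of an application. So the data order is at most $K$.

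Now apply the result to $S_{K-2},\dots,S_0$. For $i\ge2$, the closure $S_i^{\,m}(S_{i-1})$ applies $S_{i-1}$ exactly $2^m$ times. Hence $S$ is applied $\exp_2^{K-1}(m)$ times. ∎

A loop with at most $E_{K-1}$ rounds is therefore definable, by iterating `if test y then body y else y`. So the operations of Lemma 1 for $k\le K$ are definable. So is an operation `guess`, which returns an arbitrary number in $\alpha_K$ by appending arbitrary bits and checking that there is no trailing zero.

A string in $\alpha_{K+1}$ is too long for such a loop. Non-determinism lets us build it nonetheless.

**Lemma 12.** *Let $Q$ be a definable operation from numbers in $\alpha_K$ to booleans, whose possible results depend only on the number represented. There is a definable operation $\mathtt{tab}_Q$ whose results represent, in $\alpha_{K+1}$, exactly the strings $s_0\cdots s_{l-1}$ with $1\le l\le P_K$ in which each $s_i$ is a possible result of $Q(i)$.*

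*Proof.* Define:

```
union F G c = choose (F c) (G c)
one c       :  i := guess;  d := Q i;  (i, succ i, add d i (none i))
join U c    :  (i,j,F) := U c;  (k,l,G) := U c;
               check (eq j k) (i, l, union F G)
sq U c      = choose (U c) (join U c)
```

Let $U_0=\mathtt{one}$ and $U_{r+1}=\mathtt{sq}\ U_r$. These closures have the type
$$\mathtt{bool}\Rightarrow\alpha_K\times\alpha_K\times(\mathtt{bool}\Rightarrow\alpha_K),$$
which has order 1.

A triple $(i,l,F)$ describes a *segment* if $i<l\le P_K$ and $F$ assigns to each position in $[i,l)$ exactly one bit, allowed there by $Q$, and assigns nothing elsewhere. By induction on $r$, the results of $U_r\ \mathtt{true}$ describe exactly the segments of length at most $2^r$. Indeed, `join` concatenates adjacent segments, and a segment with length in $(2^r,2^{r+1}]$ splits into two of length at most $2^r$.

Lemma 11 builds $U_r$ for some $r\ge P_{K-1}$, and then $2^r>P_K$. Let $\mathtt{tab}_Q$ obtain $(i,l,F)$ from $U_r\ \mathtt{true}$, check that $i=0$, and return $(l,F)$. ∎

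**Lemma 13.** *Every $X\in\mathsf{NEXP}^K\mathsf{TIME}$ is accepted by a primitive recursive program of data order $K$.*

*Proof.* We use the succinct Cook–Levin theorem [14], with padding. It gives a function $t=E_{K-1}$, with $t\ge n$ and computable in time $t^{O(1)}$, and for each input $x$ a 3-CNF formula $\varphi_x$ such that:

- its variables and its clauses are numbered $0,\dots,2^t-1$;
- it is satisfiable if and only if $x\in X$;
- its $i$-th clause is computable from $x$ and $i$ in time $t^{O(1)}$.

Choose $b$ so that $P_{K-1}$ exceeds the running times and configuration lengths of these computations, and of the computation of $2^t$ in binary. The simulation of Lemma 2 performs them with strings in $\alpha_K$ and loops of at most $P_{K-1}$ rounds. They are therefore definable.

The program first runs $\mathtt{tab}_Q$ for $Q(i)=\mathtt{choose}\ \mathtt{true}\ \mathtt{false}$, and checks that the resulting string $W$ has length $2^t$. This guesses an assignment.

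Let $Q'(i)$ return `true` if $i<2^t$ and $W$ satisfies clause $i$, and be stuck otherwise. It is definable, since it computes one clause and reads three bits of $W$. The program accepts if $\mathtt{tab}_{Q'}$ returns a string of length $2^t$. This is possible exactly when $W$ satisfies every clause. ∎

### 6.2 Simulating primitive recursive programs using an algorithm

We bound the length of evaluations by translating programs into cost functionals, in the manner of [4, 5]. The translation lowers the order by one. We then use Beckmann's theorem [1]: for fixed $K$, if a simply typed $\lambda$-term has size $L$ and all its subterms have order at most $K$, then its reduction sequences have length at most $\exp_2^K(O(L))$.

**Lemma 14.** *Every evaluation of a primitive recursive program of data order $K$ unfolds at most $E_K$ clauses.*

*Proof.* Call the number of unfoldings the *cost*. Consider $\lambda$-terms over a base type $\mathsf o$ with constants $1$ and $+$. Interpret them in the full type hierarchy over $\mathbb N$, with order and addition extended pointwise.

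Assign to each program type a list of simple types. For a sort the list is empty, and
$$(\sigma\times\tau)^*=\sigma^*,\tau^*,\qquad (\sigma\Rightarrow\tau)^*=(\sigma^*\to\mathsf o),\ (\sigma^*\to\rho)_{\rho\in\tau^*}.$$
Here $\sigma^*\to\rho$ is curried, and is $\rho$ if $\sigma^*$ is empty. If $\mathit{ord}(\sigma)\le k$, then all members of $\sigma^*$ have order at most $k-1$.

We consider only values whose data occur in the input or the program. Their lists have length at most some $m=n+O(1)$. Define when a list of functionals *bounds* a value:

- the empty list bounds data, and pairs are bounded componentwise;
- $(\beta_0,\beta_1,\dots,\beta_r)$ bounds a closure $v$ if, whenever $\vec\gamma$ bounds $w$, every evaluation of $v\ w$ has cost at most $\beta_0\vec\gamma$ and a result bounded by $(\beta_1\vec\gamma,\dots,\beta_r\vec\gamma)$.

A pointwise larger list remains a bound.

For each expression $s$ we build a term $c(s)$ that bounds its cost, and a list $s^*$ that bounds its result, given bounds $x^*$ on its variables.

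- Variables and constructor expressions get cost 1, with lists $x^*$ and the empty list respectively.
- For a pair, add the costs and concatenate the lists.
- For `if` and `choose`, add all costs, and add the lists of the branches pointwise.
- If $s^*=(M_0,\dots,M_r)$, put $c(s\ t)=c(s)+c(t)+M_0\,t^*$ and $(s\ t)^*=(M_1t^*,\dots,M_rt^*)$.

Defined symbols are handled in their order of definition. For $\mathtt f$ of arity $k$, it suffices to give terms $(C,\vec Z)$ in $x_1^*,\dots,x_k^*$ that bound the cost and result of a full call. We then obtain $(c(\mathtt f),\mathtt f^*)$ by replacing $(C,\vec Z)$ with $(1,(\lambda x_i^*.C,\lambda x_i^*.\vec Z))$ for $i=k,\dots,1$.

If $\mathtt f$ is not recursive, let $C$ be 1 plus the sum of the costs of its right-hand sides, and let $\vec Z$ be the sum of their lists. The bound for a pattern variable is a sublist of some $x_i^*$.

If $\mathtt f$ is defined by recursion, let $e=\mathtt{step}\ x\ xs\ \vec y\ z$ and put
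$$\begin{aligned}C_0&=1+c(\mathtt{base}\ \vec y),& C_{i+1}&=C_0+C_i+1+c(e)[z^*:=\vec Z_i],\\ \vec Z_0&=(\mathtt{base}\ \vec y)^*,& \vec Z_{i+1}&=\vec Z_0+e^*[z^*:=\vec Z_i].\end{aligned}$$
By induction, $(C_i,\vec Z_i)$ bounds calls on lists of length at most $i$. We take $(C_m,\vec Z_m)$, binding the intermediate terms by $\beta$-redexes instead of copying them.

Correctness of all these bounds follows by induction on symbols and expressions. Each symbol increases the size by a factor $O(m)$, so all terms have size $n^{O(1)}$. Their bound variables have order at most $K-1$, and their subterms have order at most $K$.

The cost of the main call is thus bounded by the value of a closed term $M:\mathsf o$ with these properties. This value is the number of occurrences of $1$ in the normal form of $M$.

Regard $+$ and $1$ as variables, and replace $1$ by $(\lambda z.z)\,1$. Reduce the new term as we would $M$, and then contract the inserted redexes one by one. This reduction is at least as long as the value of $M$. By Beckmann's theorem, that value is at most $E_K$. ∎

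**Theorem 4.** *For every $K\ge1$, non-deterministic primitive recursive cons-free programs of data order $K$ characterise $\mathsf{NEXP}^K\mathsf{TIME}$.*

*Proof.* One inclusion is Lemma 13. For the other, a non-deterministic TM runs the program, representing closures by pointers. This takes polynomial time in $n$ and the number of unfoldings, which is at most $E_K$ by Lemma 14. ∎

## 7 Conclusion and future work

At data order 1, the jump from $\mathsf{EXP}$ to $\mathsf{ELEMENTARY}$ passes through every class $\mathsf{NEXP}^j\mathsf{TIME}$, $j\ge1$, as the number of choices grows. A bound on arrow depth ends this sequence with a space class followed by a deterministic time class. The full jump survives the restriction to terminating tail-recursive programs, whereas primitive recursion yields the non-deterministic time hierarchy.

Two cases of the trade-off remain open. At data order $K\ge2$ with $E_j$ choices, $j\ge1$, the class contains $\mathsf{EXP}^K\mathsf{TIME}\cup\mathsf{NEXP}^j\mathsf{TIME}$ and is contained in $\mathsf{EXP}^{K+j}\mathsf{TIME}$. We expect the lower bound to be exact, but have not proved this: Section 4 relies on closures being called only on data. At data order 1, we have not classified the budgets strictly between polynomial and exponential.

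## References

1. A. Beckmann. Exact bounds for lengths of reductions in typed λ-calculus. *Journal of Symbolic Logic*, 66(3):1277–1285, 2001.
2. G. Bonfante. Some programming languages for logspace and ptime. In *AMAST*, LNCS 4019, pages 66–80, 2006.
3. A. Chandra, D. Kozen and L. Stockmeyer. Alternation. *Journal of the ACM*, 28(1):114–133, 1981.
4. N. Danner, J. Paykin and J. Royer. A static cost analysis for a higher-order language. In *PLPV*, 2013.
5. R. Gandy. Proofs of strong normalization. In *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*, pages 457–477, 1980.
6. A. Goerdt. Characterizing complexity classes by higher type primitive recursive definitions. *Theoretical Computer Science*, 100(1):45–66, 1992.
7. K. Inaba and S. Maneth. The complexity of tree transducer output languages. In *FSTTCS*, 2008.
8. N. Jones. The expressive power of higher-order types or, life without CONS. *Journal of Functional Programming*, 11(1):55–94, 2001.
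9. N. Jones, S. Bhaskar, C. Kop and J. G. Simonsen. Cons-free programs and complexity classes between LOGSPACE and PTIME. arXiv:2008.02932, 2020.
10. A. Kartzow and P. Parys. Strictness of the collapsible pushdown hierarchy. In *MFCS*, 2012.
11. C. Kop. Cons-free programming with immutable functions. arXiv:1711.03424, 2017.
12. C. Kop and J. G. Simonsen. The power of non-determinism in higher-order implicit complexity. In *ESOP*, 2017. arXiv:1701.05382.
13. L. Kristiansen and B. M. W. Mender. Non-determinism in Gödel's system T. *Theory of Computing Systems*, 51(1):85–105, 2012.
14. C. Papadimitriou and M. Yannakakis. A note on succinct representations of graphs. *Information and Control*, 71(3):181–185, 1986.
15. W. Ruzzo. Tree-size bounded alternation. *Journal of Computer and System Sciences*, 21(2):218–235, 1980.
16. W. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences*, 4(2):177–192, 1970.
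17. T. Tsukada and N. Kobayashi. Complexity of model-checking call-by-value programs. In *FoSSaCS*, 2014.
18. Y. Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.
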